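\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{Repeated differentiation pushes\\ complex roots onto curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be any sequence of complex polynomials of degree $n$ whose roots have a limiting distribution $\mu$ and lie within distance $R$ of its mean. Differentiate until $\eps n$ roots are left. We prove that these roots approach finitely many analytic arcs, with a distribution determined by $\mu$, outside a set of area at most $\pi\eps^2R^2(1+C\sqrt{\eps})$. The constant $\pi$ is sharp. If some centered complex moment of $\mu$ is nonzero, the exceptional set is empty for small $\eps$: all roots collapse onto curves. As $\eps\to0$ they follow a semicircle law on a line if the complex variance is nonzero, and a Fuss--Catalan law on a star otherwise. We also prove that, for every polynomial, the area of the convex hull of the roots shrinks by a factor $C\eps^{4/3}$. This exponent is optimal; the known exponent $1$ had been suspected to be.
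\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
By the Gauss--Lucas theorem, the convex hulls of the roots of $p,p',p'',\dots$ are nested, and they end at the mean of the roots of $p$. Hoskins and Steinerberger \cite{HS} found that for random real roots the last stage of this process is universal: the final roots arrange themselves like those of a Hermite polynomial, and so approximate a semicircle. We ask what replaces this picture in the plane.
\begin{quote}
\textbf{Problem.} Suppose the roots of $p_n$ have limiting distribution $\mu$ on $\C$. Where are the roots of the $(t\cdot n)$-th derivative when $t<1$ is close to $1$?
\end{quote}
The plane poses a difficulty that the line does not: $\mu$ need not determine the answer. The roots of $z^n-1$ jump to the origin at the first derivative, while independent uniform roots on the unit circle spread over a disc. Full answers are known in the following cases.

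\begin{enumerate}
\item \textbf{Real roots.} The limit is a rescaled free convolution power of $\mu$ \cite{St1,St2,HK,AGP}, and the semicircle at $t=1$ is the free central limit theorem.
\item \textbf{Rotationally invariant roots.} O'Rourke and Steinerberger \cite{OS} predicted a radial transport equation. It holds for independent roots, by O'Rourke \cite{OR} and Jalowy \cite{Ja}, and for several other models \cite{HHJK,HP}. Jalowy also treats some non-symmetric laws under a uniqueness hypothesis. For independent uniform roots in the unit disc, the limit has a positive density on the disc of radius $1-t$, so no semicircle ever appears.
\item \textbf{Powers of a fixed polynomial.} B\o gvad, H\"agg and Shapiro \cite{BHS} and H\"agg and Shapiro \cite{HaS} determined the limit, which lives on curves. The latter paper expresses its potential as a min--max value.
\end{enumerate}
For general sequences, Mart\'inez-Finkelshtein and Rakhmanov \cite{MR} found the limiting Cauchy transform outside a convex set containing all roots. This gives the moments of the limit but not its location. Here we locate the roots of general sequences, with no assumption of independence, symmetry or regularity.

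\subsection{Related results.}
Hermite limits of high derivatives have been studied further in \cite{COR,ACF} by means of finite free cumulants \cite{AP,AGP,AFPU}. Under the heat flow, complex roots are known to approach a semicircle in several settings \cite{HHJKheat,HJK,heat}. For a single polynomial, write $K(p)$ for the convex hull of its roots and $|\cdot|$ for area. Ravichandran \cite{Ra} proved
\begin{equation}\label{eq:ravi}
|K(p^{(\lceil tn\rceil)})|\le 4t(1-t)\,|K(p)|\qquad\mbox{for } t\ge 1/2.
\end{equation}
In the preprint version he suspected that the order $1-t$ is sharp. He also noted that the hull need not shrink for $t<1/3$, and left the range $1/3\le t\le1/2$ open.

\section{Main Results}

Throughout, $C$ denotes an absolute constant and $C_q,c_q$ denote positive constants depending only on $q$. In the first two theorems, $p_n$ is a monic polynomial of degree $n$ with all roots in $\{|z|\le R\}$. We assume that its normalized root-counting measure $\mu_n$ converges weakly to a measure $\mu$ of mean zero, and we write
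$$ m_j=\int z^j\,d\mu(z). $$
Let $\ell=\ell_n$ satisfy $\ell/n\to\eps\in(0,1)$, and let $\nu_n$ be the normalized root-counting measure of $p_n^{(n-\ell)}$. An \emph{analytic arc} is the image of a compact interval under a real-analytic map; points are allowed.

\begin{thm}\label{thm:curves}
There are a compact set $E$, a finite union $\Gamma$ of analytic arcs and a measure $\nu$ on $\Gamma\setminus E$, depending only on $\eps$, $R$ and the moments $m_j$, such that
\begin{enumerate}
\item[(i)] $|E|\le\pi\eps^2R^2(1+C\sqrt\eps)$;
\item[(ii)] every neighborhood of $E\cup\Gamma$ contains all roots of $p_n^{(n-\ell)}$ for large $n$;
\item[(iii)] $\nu_n\to\nu$ vaguely on $\C\setminus E$.
\end{enumerate}
\end{thm}

For independent uniform roots in the disc of radius $R$, the limit fills a disc of area $\pi\eps^2R^2$ \cite{Ja,OR}. Thus the constant in (i) is sharp: to leading order, no sequence retains a larger two-dimensional region than this one. The next theorem shows that such a region can last until the end only if every moment vanishes.

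For $q\ge2$, let $\tau_q$ be the probability measure on the star $\{\zeta:\zeta^q\ge0\}$ that is invariant under rotation by $2\pi/q$ and has the Fuss--Catalan moments
$$ \int\zeta^{qi}\,d\tau_q=\frac{1}{(q-1)i+1}\binom{qi}{i}. $$
In particular, $\tau_2$ is the semicircle law on $[-2,2]$.

\begin{thm}\label{thm:collapse}
\begin{enumerate}
\item[(a)] Suppose $m_q\ne0$ for some $q\geq 2$, and take $q$ minimal. If
$$ \eps\le c_q\left(|m_q|/R^q\right)^{q+1}, $$
then Theorem \ref{thm:curves} holds with $E=\emptyset$. Hence $\nu_n$ converges weakly to a probability measure $\nu_\eps$ on finitely many analytic arcs. As $\eps\to0$, the image of $\nu_\eps$ under $z\mapsto z/(\eps^{1-1/q}m_q^{1/q})$ converges weakly to $\tau_q$.
\item[(b)] If $m_j=0$ for all $j\ge1$, the roots of $p_n^{(n-\ell)}$ accumulate only in $\{|z|\le\eps R\}$.
\end{enumerate}
\end{thm}

For example, roots that uniformly fill an oblong rectangle end as a semicircle along its long axis. Roots that fill a square end as a cross along its diagonals. In both cases they become one-dimensional while a positive proportion of them is still present.

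The third theorem involves no limit. It gives the true order in \eqref{eq:ravi}, and it shows that shrinking starts at $t=1/3$.

\begin{thm}\label{thm:hull}
For every polynomial $p$ of degree $n$ and every $1\le\ell\le n$,
$$ |K(p^{(n-\ell)})|\le C\left(\frac{\ell}{n}\right)^{4/3}|K(p)|. $$
For all $3\le\ell\le n$ there is a polynomial for which the ratio of the two areas is at least $\frac14(\ell/n)^{4/3}$. Moreover, if $t=1-\ell/n>1/3$, then
$$ |K(p^{(n-\ell)})|\le\left(1-10^{-6}(3t-1)^4\right)|K(p)|. $$
\end{thm}

The gain over \eqref{eq:ravi} comes from the following complex and non-asymptotic form of the Hoskins--Steinerberger theorem. For a polynomial with roots $z_1,\dots,z_n$ of mean zero, we use the notation
\begin{equation}\label{eq:data}
d\ge\max_j|z_j|,\qquad s^2=\frac1n\sum_j|z_j|^2,\qquad m=\frac1n\sum_j z_j^2 .
\end{equation}

\begin{proposition}
Suppose $m\ne0$ and $\ell/n\le|m|/(64d^2)$. Let $\xi_1,\dots,\xi_\ell$ be the roots of the probabilists' Hermite polynomial $He_\ell$, and put
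$$ b=\sqrt{\frac{m}{n-1}},\qquad \eta=2^{10}\,\frac{d\,s^2}{|m|}\cdot\frac{\ell}{n}. $$
Then every root of $p^{(n-\ell)}$ is within $\eta$ of one of the points $b\xi_i$. These roots can be numbered $\zeta_1,\dots,\zeta_\ell$ so that $\frac1\ell\sum_i|\zeta_i-b\xi_i|^2\le2\eta^2$.
\end{proposition}

\textbf{Open Problems.}
Theorem \ref{thm:curves} is informative only when $\eps$ is small, and it says nothing inside $E$. We do not know whether the factor $1+C\sqrt\eps$ can be removed. The collapse time in Theorem \ref{thm:collapse} is only bounded, not computed. In Theorem \ref{thm:hull}, powers of $z^3-1$ suggest that the best constant, as $\ell\to\infty$ and $\ell/n\to0$, might be $9\cdot2^{-4/3}$.

\section{The Mechanism}

This section is an outline and is not used in the proofs. Cauchy's formula on a large circle writes $p_n^{(n-\ell)}(z)$ as an integral of $Y^{-\ell}$, where $Y$ depends on $z$ and on the field of the roots outside their disc. We shrink the circle through level curves of $|Y|$ until one of two things happens.

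If the curve first meets a saddle point, that saddle gives the asymptotics, whatever the fine arrangement of the roots. A root of the derivative then requires two saddles to tie, which confines $z$ to arcs.

If the curve first meets the disc, we put $z$ into $E$. The level at which the curve stops turns out to be the logarithmic potential of a probability measure in the variable $z$. On $E$ its field has strength at least about $1/(\eps R)$. A unit charge cannot produce a field that strong on an area much larger than $\pi\eps^2R^2$.

\section{Proofs}

\subsection{Preliminaries}
Let $p$ be monic of degree $n\ge2$ with roots of mean zero, not all zero, and use the notation \eqref{eq:data}. Write $e_j$ for the elementary symmetric polynomials of the roots, $(n)_j=n!/(n-j)!$, and $D=d/dz$. Define $A$ and $c_j$ by
$$ A(u)=\sum_{j=0}^n\frac{(-1)^je_j}{(n)_j}\,u^j,\qquad -\frac{A'(u)}{A(u)}=\sum_{j\ge2}c_ju^{j-1}. $$
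Then $c_2=m/(n-1)$, and comparing coefficients gives
$$ P_\ell(z):=\frac{\ell!}{n!}\,p^{(n-\ell)}(z)=A(D)z^\ell . $$
The numbers $n^{j-1}c_j$, $j\le n$, are the finite free cumulants of $p$ \cite{AP}. The last formula shows that those of $P_\ell$ are $\ell^{j-1}c_j$, as observed in \cite{AGP,AFPU}.

We use one known fact about these cumulants \cite{AP,AGP}. If a polynomial of degree $n$ has finite free cumulants $\kappa_i$, then the $j$-th moment of its roots, for $j\le n$, equals
\begin{equation}\label{eq:momcum}
\sum_{\pi\in NC(j)}\prod_{B\in\pi}\kappa_{|B|}+\frac1n\,Q_j\Big(\frac1n,\kappa_1,\dots,\kappa_j\Big).
\end{equation}
Here $NC(j)$ is the set of noncrossing partitions and $Q_j$ is a fixed polynomial. This is an algebraic identity, so it holds for complex roots.

\begin{lem}\label{lem:cum}
For $j\ge2$ we have $|c_j|\le32\,j\,s^2(4d)^{j-2}n^{1-j}$.
\end{lem}

\begin{proof}
We use Carath\'eodory's inequality twice: if $f=\sum f_ju^j$ is holomorphic for $|u|<r$, then $|f_j|r^j\le2(\sup\re f-\re f(0))$ for $j\ge1$.

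Since $|1-w|^2\le\exp(-2\re w+|w|^2)$ and $e_1=0$, we have
$$ \Big|\prod_i(1-uz_i)\Big|\le\exp(ns^2|u|^2/2). $$
Taking $r=2x$ gives $\sum_{j\ge2}|e_j|x^j\le\exp(2ns^2x^2)-1$ for all $x>0$. As $(n)_j\ge(n/e)^j$, it follows that
$$ |A(u)|\le\exp(2e^2s^2|u|^2/n). $$

The value $A(u)$ is symmetric in the $z_i$ and affine in each. By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, it is unchanged when all $z_i$ are replaced by a suitable $\zeta$ with $|\zeta|\le d$. Thus $A(u)=\sum_{j\le n}x^j/j!$ with $x=-\zeta u$. If $|x|\le n/4$, this sum differs from $e^x$ by at most $(e/4)^n<e^{-n/4}\le|e^x|$, so it is nonzero.

Hence $\log A$ is holomorphic for $|u|<n/(4d)$, with real part at most $ns^2/d^2$. Its $j$-th coefficient is $-c_j/j$, and Carath\'eodory's inequality gives the claim.
\end{proof}

Let $L$ act on an orthonormal basis $f_0,\dots,f_{\ell-1}$ by $Lf_i=\sqrt i\,f_{i-1}$. Then $\|L\|=\sqrt{\ell-1}$, and $L+L^*$ is the Jacobi matrix of $He_\ell$. The next lemma is a finite analogue of Voiculescu's operator model for free cumulants.

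\begin{lem}\label{lem:matrix}
For every $b\in\C\setminus\{0\}$, the polynomial $P_\ell$ is the characteristic polynomial of
$$ bL^*+\sum_{j\ge2}c_j\,(L/b)^{j-1}. $$
\end{lem}

\begin{proof}
From $zA(D)=A(D)z-A'(D)$ we get $zP_i=P_{i+1}+\sum_jc_jD^{j-1}P_i$. Also $DP_i=iP_{i-1}$. Now write multiplication by $z$ on $\C[z]/(P_\ell)$ in the basis $f_i=P_i/(b^i\sqrt{i!})$.
\end{proof}

Let $\ell\ge2$ and $r>0$. Taking $b=r/\sqrt{\ell-1}$ shows that every root $\zeta$ of $P_\ell$ satisfies
\begin{equation}\label{eq:radius0}
|\zeta|\le r+\sum_{j=2}^{\ell}|c_j|\Big(\frac{\ell-1}{r}\Big)^{j-1}.
\end{equation}
Write $\eps=\ell/n$ for the moment. If $r\ge8d\eps$, Lemma \ref{lem:cum} and $\sum_{j\ge3}j2^{3-j}=8$ bound the right side by $r+\eps|m|/r+2^{10}ds^2\eps^2/r^2$. Optimizing in $r$ gives
\begin{equation}\label{eq:radius}
|\zeta|\le C\left(\sqrt{\eps|m|}+(\eps^2s^2d)^{1/3}+\eps d\right)\le Cd\sqrt\eps .
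\end{equation}
This is trivially true for $\ell=1$ as well.

\subsection{Three analytic lemmas}
Let $\Delta$ be an open disc centered at $0$. Call $Y$ \emph{admissible} if it is holomorphic near $\overline\Delta$, vanishes only at $0$, and has $Y'(0)=1$. Put
\begin{equation}\label{eq:rho}
\rho(Y)=\inf_\gamma\max_\gamma|Y|,
\end{equation}
where $\gamma$ runs over paths in $\overline\Delta$ from $0$ to $\partial\Delta$. This number is positive and is continuous under uniform convergence of $Y$. It is a version, with a boundary, of the min--max level in \cite{HaS}.

\begin{lem}\label{lem:inverse}
The number $\rho=\rho(Y)$ is the largest $r$ for which the local inverse $\psi$ of $Y$ at $0$ extends to a holomorphic map $\{|y|<r\}\to\Delta$. The map $\psi$ is univalent, and $\Omega=\psi(\{|y|<\rho\})$ is the component of $\{|Y|<\rho\}$ containing $0$.
\end{lem}

\begin{proof}
For $r<\rho$, the component of $\{v\in\Delta:|Y(v)|<r\}$ containing $0$ has closure in $\Delta$, by \eqref{eq:rho}. So $Y$ maps it properly onto $\{|y|<r\}$. The degree is one, because $Y$ has a single simple zero. This defines $\psi$ on $\{|y|<\rho\}$.

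Conversely, suppose $\psi$ extends to $\{|y|<r\}$ with values in $\Delta$. Then $Y\circ\psi=\mathrm{id}$, so $\psi$ is univalent. For $r'<r$, the Jordan curve $\psi(\{|y|=r'\})$ separates $0$ from $\partial\Delta$, and hence $\rho\ge r'$.

Finally, $\Omega$ is open and connected. It is relatively closed in $\{|Y|<\rho\}$, since the identity $v=\psi(Y(v))$ passes to limits there.
\end{proof}

We call $Y$ \emph{confined} if $\overline\Omega\subset\Delta$.

\begin{lem}\label{lem:saddle}
Let $Y_n\to Y$ uniformly near $\overline\Delta$, with all functions admissible and $Y$ confined.
\begin{enumerate}
\item[(a)] $Y_n$ is confined for large $n$.
\item[(b)] Suppose $\partial\Omega$ contains at most one critical point of $Y$, counted with multiplicity. Let $g_n\to g$ uniformly near $\overline\Delta$, with $g_n$ holomorphic and $g$ zero-free, and let $\ell_n\to\infty$ be integers. Then, integrating around $0$,
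$$ \left|\oint Y_n(v)^{-\ell_n}g_n(v)\,\frac{dv}{v}\right|^{1/\ell_n}\to\frac{1}{\rho(Y)}. $$
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\rho(Y_n)\to\rho$, and $\psi_n\to\psi$ locally uniformly by Montel's theorem. Choose $a<a'$ smaller than the radius of $\Delta$ with $\overline\Omega\subset\{|v|<a\}$. Suppose that, along a subsequence, $|\psi_n(y_n)|>a'$ with $|y_n|<\rho(Y_n)$ and $y_n\to y$. If $\theta_n\uparrow1$ slowly enough, then $|\psi_n(\theta_ny_n)|<a$. The image of the segment $[\theta_ny_n,y_n]$ under $\psi_n$ meets every circle $|v|=r$ with $a<r<a'$, and $Y_n=y+o(1)$ on this image. So $Y$ takes the value $y$ on each of these circles. This is impossible, as $Y$ is not constant.

(b) The cluster set of $\psi$ at a point $y$ with $|y|=\rho$ is connected and lies in the finite set $Y^{-1}(y)\cap\overline\Delta$. So $\psi$ extends to a homeomorphism of the closed disc onto $\overline\Omega$. It continues holomorphically across $y$ unless $\psi(y)$ is a critical point. Since $\rho$ is maximal and $Y$ is confined, $\partial\Omega$ contains a critical point $v_*$. By hypothesis it is unique and simple.

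Choose a local coordinate $\xi$ at $v_*$ with $Y=Y(v_*)e^{\xi^2}$. Locally $\{|Y|<\rho\}$ consists of the two sectors $\re\xi^2<0$. The domain $\Omega$ contains one of them and misses the other, because $Y$ is injective on $\Omega$ and even in $\xi$. Replace the part of $\partial\Omega$ in $|\xi|<\xi_0$ by the real segment $[-\xi_0,\xi_0]$ and two arcs of $|\xi|=\xi_0$ in $\re\xi^2\ge0$. Push the rest of $\partial\Omega$ slightly outward, using the continuation of $\psi$. This gives a contour homotopic to $\partial\Omega$ in $\Delta\setminus\{0\}$ on which $|Y|>\rho$ except at $v_*$.

Off the segment we have $|Y_n|\ge\rho+c$ for some $c>0$ and all large $n$. As a function of $\xi$, $Y_n$ has a critical point $\xi_n\to0$, and
$$ Y_n(\xi_n+x)=Y_n(\xi_n)\,e^{x^2(1+o(1))}\qquad\mbox{uniformly for } |x|\le\xi_0 . $$
Shift the segment by $\xi_n$. Laplace's method shows that the integral equals
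$$ (c'+o(1))\,\ell_n^{-1/2}\,Y_n(\xi_n)^{-\ell_n} $$
with $c'\ne0$. Since $|Y_n(\xi_n)|\to\rho$, the claim follows.
\end{proof}

The last lemma supplies the sharp constant. It follows quickly from partial balayage \cite{GS} and the Ahlfors--Beurling estimate \cite{AB}, and it may well be known. Write $G_\sigma(z)=\int(z-\zeta)^{-1}d\sigma(\zeta)$.

\begin{lem}\label{lem:weak}
For every probability measure $\sigma$ on $\C$ and every $\lambda>0$,
$$ |\{|G_\sigma|>\lambda\}|\le\pi/\lambda^2 . $$
\end{lem}

\begin{proof}
Weak convergence of probability measures implies convergence of their Cauchy transforms in $L^1_{\rm loc}$. By Fatou's lemma we may therefore assume that $\sigma$ has a smooth, compactly supported density $f$.

Let $c=\lambda^2/\pi$. Partial balayage, that is, the obstacle problem \cite{GS}, gives a compactly supported $U\ge0$ in $C^1\cap W^{2,2}$ such that $g=f+\nabla^2U$ satisfies
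$$ 0\le g\le c,\qquad g=c\ \mbox{ on } Q=\{U>0\}. $$
Here $\nabla^2$ is the Laplacian. Since $\int g=1$, we have $|Q|\le1/c$. Moreover $G_g-G_f=4\pi\,\partial_z U$, which vanishes off $Q$ because $U$ is minimal there.

It remains to show $|G_g|\le\lambda$. Among densities $0\le g\le c$ of mass one, $\re(e^{i\theta}G_g(z))$ is largest when $g$ equals $c$ on a superlevel set of $\zeta\mapsto\re(e^{i\theta}/(z-\zeta))$. That set is a disc of area $1/c$ with $z$ on its boundary. By the mean value property, the maximum is the reciprocal of its radius, which is $\sqrt{\pi c}=\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves}}
\begin{proof}
Put $t=1-\eps$ and $k=n-\ell$. Rescale so that $R=r_0$, where $r_0\in(0,1)$ is free for now, and fix $r_0<r_1<r_2<1$. Let $\delta\le r_0$ be such that all roots of $p_n^{(k)}$ lie in $\{|z|\le\delta\}$ for large $n$. The mean of the roots of $p_n$ tends to $0$, so by \eqref{eq:radius} and Gauss--Lucas we can take $\delta=\min(r_0,C\sqrt\eps)$. Define
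$$ h(z,v)=\frac1\eps\left(\int\log(1-vx)\,d\mu(x)-t\log(1-vz)\right),\qquad Y_z(v)=v\,e^{-h(z,v)}. $$
For every $z\in\C$, the function $Y_z$ is admissible on the disc of radius $\alpha(z)=\min(1,r_2/|z|)$. This is the unit disc when $|z|\le r_2$. Let $\psi_z$ and $\Omega_z$ be given by Lemma \ref{lem:inverse}, and set
$$ V(z)=-\log\rho(Y_z),\qquad E=\{|z|\le\delta: Y_z\mbox{ is not confined}\}. $$
These objects depend on $\mu$ only through its moments. By Lemma \ref{lem:saddle}(a), $E$ is compact.\\

\textit{Step 1: $V$ is a potential.} The function $V$ is continuous, by \eqref{eq:rho} after rescaling the disc to radius one. Schwarz's lemma for $\psi_z$ gives $\rho(Y_z)\le\alpha(z)$. Since $h$ is bounded on $\{|v|\le\alpha(z)\}$ uniformly in $z$, the ratio $\rho(Y_z)/\alpha(z)$ is also bounded below. Thus $V-\log^+|z|$ is bounded.

To see that $V$ is subharmonic we use an argument of Hartogs type. The coefficient $a_{N,j}(z)$ of $y^j$ in $\psi_z(y)^N$ is a polynomial in $z$. We claim that
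\begin{equation}\label{eq:hartogs}
V(z)=\sup_{N,j\ge1}\frac1j\big(\log|a_{N,j}(z)|-N\log\alpha(z)\big).
\end{equation}
Cauchy's estimates give $|a_{N,j}|\le\alpha^N\rho^{-j}$. Conversely, suppose $|a_{N,j}|\le\alpha^Nr^{-j}$ for all $N$ and $j$. Then the series of $\psi_z$ converges for $|y|<r$, and $|\psi_z(y)|^N\le\alpha^N/(1-|y|/r)$. Letting $N\to\infty$ and using the maximum principle gives $|\psi_z|<\alpha$. So $r\le\rho$, by Lemma \ref{lem:inverse}. This proves \eqref{eq:hartogs}.

Each term in \eqref{eq:hartogs} is subharmonic, so the continuous function $V$ is subharmonic. By its growth and the Riesz representation theorem \cite{Ran}, it is, up to a constant, the logarithmic potential of a probability measure $\sigma$. In particular $2\partial_z V=G_\sigma$.\\

\textit{Step 2: the area of $E$.} By \eqref{eq:rho}, $V$ is Lipschitz on $\{|z|<r_2\}$, hence differentiable almost everywhere there. Let $z\in E$ be a point of differentiability. Choose $v_0\in\overline{\Omega_z}$ with $|v_0|=1$; then $|Y_z(v_0)|=\rho(Y_z)$. Near $v_0$, the set $\{|Y_z|<\rho(Y_z)\}$ is a finite union of curvilinear sectors, and by Lemma \ref{lem:inverse} one of them lies in $\Omega_z$. So there is a path $\gamma$ from $0$ to $v_0$ that lies in $\Omega_z$ except for its endpoint.

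On $\gamma$, the function $-\log|Y_z|$ attains its minimum $V(z)$ only at $v_0$. Using $\gamma$ in \eqref{eq:rho} for $z'$ near $z$ gives
\begin{align*}
V(z')&\ge\min_{v\in\gamma}\big(-\log|Y_z(v)|+\re(h(z',v)-h(z,v))\big)\\
&\ge V(z)+\re\big(\partial_zh(z,v_0)(z'-z)\big)-o(|z'-z|).
\end{align*}
Therefore
$$ |2\partial_zV(z)|=|\partial_zh(z,v_0)|=\frac{t}{\eps}\left|\frac{v_0}{1-v_0z}\right|\ge\frac{t}{\eps(1+\delta)}. $$
Lemma \ref{lem:weak} now gives $|E|\le\pi\eps^2(1+\delta)^2/t^2$. With the choice $r_0=t$ this reads
$$ |E|\le\pi\eps^2R^2\,\frac{(1+\delta)^2}{(1-\eps)^4}. $$
This proves (i) for $\eps\le1/2$. For larger $\eps$, (i) follows from $|E|\le\pi R^2$.\\

\textit{Step 3: the arcs.} Let $S(v)=\int(1-vx)^{-1}d\mu(x)$, which has positive real part for $|v|<1/r_0$. Put $F(v)=(1-t/S(v))/v$. This function is meromorphic near the closed unit disc, with a single pole at $0$. A computation gives
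$$ \frac{vY_z'(v)}{Y_z(v)}=\frac1\eps\Big(S(v)-\frac{t}{1-vz}\Big)=\frac{vS(v)\,(F(v)-z)}{\eps(1-vz)}. $$
So the critical points of $Y_z$ are the solutions of $F(v)=z$, with multiplicity.

Fix $z_0$ with $|z_0|\le r_1$. For a suitable integer $J$, write $z=z_0+w^J$ with $w$ small. The critical points in the closed unit disc are then among finitely many holomorphic functions $v_i(w)$, which are distinct simple solutions of $F(v)=z$ for $w\ne0$. Along such a branch,
$$ \frac{d}{dz}\log Y_z(v_i)=-\frac{t}{\eps}\cdot\frac{v_i}{1-v_iz}, $$
and the right side is injective in $v_i$. So for $i\ne j$ the function $\log|Y_z(v_i)/Y_z(v_j)|$ is harmonic in $w$ and not constant. Its zero set near $w=0$ lies in finitely many analytic arcs.

By compactness there is a finite union $\Gamma$ of analytic arcs with the following property. If $|z|\le r_1$ and $z\notin\Gamma$, then the critical points of $Y_z$ in the closed unit disc are simple, and $|Y_z|$ takes different values at them.\\

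\textit{Step 4: the roots.} Cauchy's formula on a large circle $|w|=1/|v|$, with $w=1/v$, gives
\begin{align*}
\frac{p_n^{(k)}(z)}{k!}&=\frac{1}{2\pi i}\oint\frac{\prod_j(1-vz_j)}{v^{\ell}(1-vz)^{k+1}}\,\frac{dv}{v}
=\frac1{2\pi i}\oint\frac{\big(ve^{-h_n(z,v)}\big)^{-\ell}}{1-vz}\,\frac{dv}{v}.
\end{align*}
Here $h_n$ is defined like $h$, with $\mu_n$, $\ell/n$ and $k/n$ in place of $\mu$, $\eps$ and $t$. We have $h_n\to h$ uniformly for $|z|\le r_2$ and $v$ near the closed unit disc.

Let $W$ be the open set of $z$ with $|z|<r_1$ for which $Y_z$ is confined. If $z\in W\setminus\Gamma$, then Step 3 shows that $Y_z$ satisfies the hypothesis of Lemma \ref{lem:saddle}(b), since $|Y_z|$ is constant on $\partial\Omega_z$. Thus, for every sequence $z_n'\to z$,
\begin{equation}\label{eq:limit}
\frac1\ell\log\left|\frac{p_n^{(k)}(z_n')}{k!}\right|\to V(z).
\end{equation}
So no roots accumulate in $W\setminus\Gamma$. None accumulate in $\{|z|>\delta\}$ either, and $\C\setminus E=W\cup\{|z|>\delta\}$. This proves (ii).

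The functions in \eqref{eq:limit} are subharmonic, locally uniformly bounded above, and convergent almost everywhere in $W$. They therefore converge in $L^1_{\rm loc}(W)$. Taking Laplacians gives $\nu_n\to\sigma$ vaguely on $W$. Hence (iii) holds with $\nu=\sigma|_W$, and by (ii) this measure is carried by $\Gamma\setminus E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:collapse}}
\begin{proof}
(a) We use the preceding construction with $r_0=1/2$. Choose $\beta$ with $\beta^q=\eps/m_q$, and put
$$ a=\frac\eps\beta=m_q\beta^{q-1},\qquad \theta=\frac{|\beta|}{|m_q|}. $$
The hypothesis allows us to assume that $\theta$ is small in terms of $q$. Note that $\eps$, $|\beta|$ and $|a|$ are at most $\theta$.\\

\textit{The size of the roots.} By \eqref{eq:momcum}, the finite free cumulants of the centered translates of $p_n$ converge to numbers $\kappa_j$, with $\kappa_j=0$ for $j<q$ and $\kappa_q=m_q$. Apply \eqref{eq:radius0} with $r=|a|$, using Lemma \ref{lem:cum} to dominate the sum. In the limit, the roots have modulus at most
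\begin{equation}\label{eq:size}
|a|+\sum_{j\ge q}|\kappa_j||\beta|^{j-1}\le|a|(2+C_q\theta)\le\tfrac52|a| .
\end{equation}
We may therefore take $\delta=3|a|$ in the definition of $E$.\\

\textit{The set $E$ is empty.} Write $z=a\zeta$ with $|\zeta|\le3$, and $v=\beta u$. Let $T=T(q)$ be large, and then let $\theta$ be small. Uniformly for $|u|\le3T$,
\begin{equation}\label{eq:model}
H(u):=h(a\zeta,\beta u)=\zeta u-\frac{u^q}{q}+O_q(\theta).
\end{equation}
Put $y(u)=Y_z(\beta u)/\beta=ue^{-H(u)}$. We claim that $\Omega_z/\beta\subset\{|u|<2T\}$. This makes $Y_z$ confined, since $2T|\beta|<1$.

The polynomial $1-\zeta u+u^q$ has a root in $|u|\le1$. By Hurwitz's theorem and compactness in $\zeta$, the function $y$ has a critical point in $|u|<2$. That point is not in $\Omega_z/\beta$, so Koebe's quarter theorem gives $\rho(Y_z)/|\beta|\le8$.

Suppose the claim fails. Then the image of some radius under the inverse of $y$ runs from $0$ to $|u|=2T$. Along this curve $\arg y$ is constant and $|y|$ increases. Where it crosses $|u|=1$ we have $|y|\ge e^{-5}$. So the curve has a subarc that crosses the annulus $T\le|u|\le2T$, stays in it, and satisfies $e^{-5}\le|y|\le8$.

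On this subarc $|\re H|\le\log(2T)+5$. By \eqref{eq:model}, this forces $|\cos(q\arg u)|\le C_q/T<1$. Hence $\arg u$ varies by less than $\pi$, and $H=\log u-\log y$ varies by at most an absolute constant. But \eqref{eq:model} shows that the values of $|H|$ at the two ends differ by at least $(2^q-1)T^q/q-9T-2$. For large $T$ this is a contradiction. Thus $E=\emptyset$.\\

\textit{The limit as $\eps\to0$.} Let $\tilde\nu_\eps$ be the image of $\nu_\eps$ under $z\mapsto z/a$. By \eqref{eq:size} it is supported in $|\zeta|\le5/2$. On $|\zeta|<3$ it is the Riesz measure of $V(a\zeta)+\log|\beta|$. By the claim and Lemma \ref{lem:inverse}, this function equals $-\log\rho(y)$, with $\rho$ computed on the fixed disc $|u|<2T$. By \eqref{eq:model} it converges uniformly to a function depending only on $q$. So $\tilde\nu_\eps$ converges weakly to a probability measure $\tau$ depending only on $q$.

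To identify $\tau$ we may choose the sequence. Take $p_n=z^r(z^q-1)^{N}$ with $n=qN+r$ and $0\le r<q$. By Rolle's theorem applied to $x^{r/q}g(x)$ on $[0,\infty)$, the class of polynomials $z^rg(z^q)$ in which $g$ has only nonnegative roots is closed under differentiation. Hence $\tau$ lives on the star and is invariant under rotation by $2\pi/q$.

By \eqref{eq:momcum}, the $j$-th moment of $\tilde\nu_\eps$ is a sum over $NC(j)$ in which a block of size $i$ has weight
$$ \eps^{i-1}\kappa_i/a^i=\kappa_i\beta^{i-q}/m_q . $$
As $\eps\to0$, this tends to $1$ if $i=q$ and to $0$ otherwise. Noncrossing partitions into blocks of size $q$ are counted by the Fuss--Catalan numbers. Hence $\tau=\tau_q$.\\

(b) Take any $r_0\in(\eps,1)$. Now $Y_z(v)=v(1-vz)^{t/\eps}$. For $\eps<|z|\le r_0$, its only critical point is the simple one $v_*=\eps/z$, which lies in the unit disc. On the circle $|v|=|v_*|$ we have $|Y_z|\ge|Y_z(v_*)|$, so $\rho(Y_z)\ge|Y_z(v_*)|$. Strict inequality would put the critical point $v_*$ into $\Omega_z$, because $|Y_z|$ increases along $[0,v_*]$. So equality holds, and $\Omega_z\subset\{|v|<|v_*|\}$.

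Thus Lemma \ref{lem:saddle}(b) applies, and as in \eqref{eq:limit} no roots accumulate at $z$. In the original units, the roots accumulate only in $|z|\le\eps R/r_0$. Let $r_0\to1$.
\end{proof}

\subsection{Proof of the Proposition}
\begin{proof}
Write $\eps=\ell/n$. Since $b^2=c_2$, the matrix in Lemma \ref{lem:matrix} is $b(L+L^*)+X$ with $X=\sum_{j\ge3}c_j(L/b)^{j-1}$. We have $\|L/b\|\le n\sqrt{\eps/|m|}$, and $4d\sqrt{\eps/|m|}\le1/2$ by hypothesis. Lemma \ref{lem:cum} gives
$$ \|X\|\le128\,\frac{ds^2\eps}{|m|}\sum_{j\ge3}j\,2^{3-j}=\eta . $$
The matrix $b(L+L^*)$ is normal with eigenvalues $b\xi_i$. So every eigenvalue of the sum is within $\eta$ of one of them.

For the second claim we use a theorem of Kahan \cite{Ka}: if $B$ is Hermitian and $B'$ is arbitrary, the eigenvalues of $B$ and $B+B'$ can be paired so that the sum of the squared distances is at most $2\operatorname{tr}(B'^*B')$. Apply it with $B=L+L^*$ and $B'=X/b$, noting that $\operatorname{tr}(X^*X)\le\ell\eta^2$.
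\end{proof}

\subsection{Proof of Theorem \ref{thm:hull}}
We need a comparison with real roots. In \cite{Ra} this step is done by majorization; we give a short direct argument.

\begin{lem}\label{lem:real}
Let $\lambda:\C\to\R$ be a real affine function, let $f(x)=\prod_j(x-\lambda(z_j))$, and let $0\le k<n$. Then $\lambda$ is bounded on $K(p^{(k)})$ by the largest root of $f^{(k)}$.
\end{lem}

\begin{proof}
We may assume $\lambda=\re$. We have $p^{(k)}(\zeta)=k!\,e_{n-k}(\mathbf x+i\mathbf y)$, where $\mathbf x+i\mathbf y=(\zeta-z_j)_j$. If $\re\zeta$ exceeds the largest root of $f^{(k)}$, then $\mathbf x$ lies in the open hyperbolicity cone of $e_{n-k}$ containing $(1,\dots,1)$. By G\aa rding's theorem \cite{Ga}, the polynomial $w\mapsto e_{n-k}(\mathbf y+w\mathbf x)$ then has only real roots. Taking $w=-i$ gives $p^{(k)}(\zeta)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
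Write $K=K(p)$, $K'=K(p^{(n-\ell)})$ and $\eps=\ell/n$. Since $K'\subset K$, we may assume $|K|>0$.\\

\textit{The upper bound.} We may assume that $\eps$ is small. Normalize so that $K$ has diameter $1$, the roots $z_j=x_j+iy_j$ have mean zero, and $m\ge0$. We take $d=1$. Let $s_x^2$ and $s_y^2$ be the averages of $x_j^2$ and $y_j^2$. Then $\sum x_jy_j=0$ and $s_x\ge s_y$.

Let $w$ be the minimal width of $K$ and $y_*=\max|y_j|$. We claim that
\begin{equation}\label{eq:geometry}
w/2\le|K|\le w,\qquad s_y\le w,\qquad s_xy_*\le w .
\end{equation}
The first statement is elementary. In every direction, the standard deviation of the roots is at most half the width of $K$. This gives the second statement, and it shows that $(K-K)/2$ contains the ellipse with semi-axes $s_x$ and $s_y$. So $K$ has a horizontal chord of length $2s_x$. Its vertical extent is at least $y_*$, and hence $|K|\ge s_xy_*$.

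We distinguish three cases.

\emph{Case 1: $s\le\eps^{1/3}$.} By \eqref{eq:radius}, $K'$ has diameter at most $C\eps^{5/6}$. By Lemma \ref{lem:real} and \eqref{eq:radius} applied to $f$, it has width at most $C\sqrt\eps\,w$ in the thinnest direction of $K$. So $|K'|\le C\eps^{4/3}w$.

\emph{Case 2: $s>\eps^{1/3}$ and $s_y\ge s_x/4$.} Here $s\le1$ and $s\le Cw$, so it suffices to prove $|K'|\le C(\eps s)^{4/3}$. If $m\le64(\eps s^4)^{1/3}$, then \eqref{eq:radius} bounds the diameter of $K'$ by $C(\eps s)^{2/3}$. Otherwise $m>64(\eps s^4)^{1/3}\ge64\eps$, and the Proposition applies. It puts $K'$ within $\eta=2^{10}\eps s^2/m$ of a segment of length $4\sqrt{\eps m}$. Hence
$$ |K'|\le C\left(\frac{\eps^{3/2}s^2}{\sqrt m}+\frac{\eps^2s^4}{m^2}\right)\le C(\eps s)^{4/3}. $$

\emph{Case 3: $s>\eps^{1/3}$ and $s_y<s_x/4$.} Now $K$ may be very thin, and we must keep track of its width. Let
$$ \Lambda=\min\big(s_x/(2s_y),\,2/y_*\big)\ge2 . $$
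For complex $|\lambda|\le\Lambda$, let $p_\lambda$ have the roots $x_j+\lambda y_j$, so that $p_i=p$. These roots have mean zero and modulus at most $3$. The average of their squared moduli is at most $5s_x^2/4$. The average of their squares is $s_x^2\omega(\lambda)^2$, where
$$ \omega(\lambda)=\sqrt{1+\lambda^2s_y^2/s_x^2},\qquad 3/4\le|\omega|^2\le5/4 . $$
Since $s_x^2\ge\eps^{2/3}/2$ and $\eps$ is small, the Proposition applies to every $p_\lambda$. The roots $\zeta$ of $p_\lambda^{(n-\ell)}$ therefore lie within $C\eps$ of the segment $2s_x\sqrt\eps\,\omega(\lambda)\cdot[-1,1]$.

Let $g(\lambda)$ be the maximum of $|\im(\zeta/\omega(\lambda))|$ over these roots. This function is continuous and at most $C\eps$. It is subharmonic: if $M(\lambda)$ is the companion matrix, then $g$ is the larger of the logarithms of the spectral radii of $\exp(\pm iM/\omega)$, and these are subharmonic by Vesentini's theorem \cite{Ran}. By Rolle's theorem, $g$ vanishes for real $\lambda$. In the upper half-disc of radius $\Lambda$, the circular arc has harmonic measure at most $2/\Lambda$ at the point $i$. Therefore
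$$ g(i)\le C\eps/\Lambda\le C\eps\,(s_y/s_x+y_*). $$
So $K'$ lies in a rectangle with sides $Cs_x\sqrt\eps$ and $C\eps(s_y/s_x+y_*)$. By \eqref{eq:geometry},
$$ |K'|\le C\eps^{3/2}(s_y+s_xy_*)\le C\eps^{3/2}w . $$
In all three cases $|K'|\le C\eps^{4/3}|K|$.\\

\textit{Sharpness.} Let $p=z^r(z^3-1)^N$ with $n=3N+r$ and $r\in\{0,1,2\}$. The cubes of the roots of $P_\ell$ add up to $3N(\ell)_3/(n)_3$, which is at least $\frac2{15}\ell\eps^2$ for $\ell\ge3$. The set of roots is invariant under rotation by $2\pi/3$. So $K'$ contains an equilateral triangle with circumradius at least $(2\eps^2/15)^{1/3}$, while $K$ is an equilateral triangle with circumradius $1$. Finally, $(2/15)^{2/3}>1/4$.\\

\textit{The threshold $1/3$.} We use the barrier bound from \cite{Ra}, attributed there to Marcus. If $f$ is real-rooted of degree $n$, $k<n$, and $x$ exceeds all roots of $f$, then all roots of $f^{(k)}$ are at most $x-kf(x)/f'(x)$.

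By John's theorem there are real affine coordinates $(X,Y)$ in which $K$ contains the unit disc and lies in the concentric disc of radius $2$. Rotate them so that a point of $K$ farthest from the center is on the positive $X$-axis. For $\lambda\in\{X,Y,-Y\}$, consider the cap of $K$ on which $\lambda>\max_K\lambda-1/9$. On the first cap $|Y|\le2/3$, and on the other two $\pm Y>8/9$. The caps are therefore disjoint, and one of them contains at most $n/3$ roots. Fix the corresponding $\lambda$. Let $M=\max_K\lambda$, and let $f$ be as in Lemma \ref{lem:real}.

Put $\gamma=(3t-1)/6$ and $x=M+\gamma/9$. Then $f'(x)/f(x)\le n(3/\gamma+9)$. Lemma \ref{lem:real} and the barrier bound with $k=tn$ give
$$ \max_{K'}\lambda\le M+\frac\gamma9\Big(1-\frac{3t}{1+3\gamma}\Big)\le M-\frac{(3t-1)^2}{216}. $$
Shrink $K$ by the factor $(3t-1)^2/864$ toward a point where $\lambda=M$. Since $\lambda$ varies by at most $4$ on $K$, the interior of this copy lies in $K\setminus K'$. Its area is at least $10^{-6}(3t-1)^4|K|$.
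\end{proof}

\section{Comments and Remarks}

\subsection{Random roots}
Let the roots be independent copies of a complex random variable $X$ with $\mathbb EX=0$. If $X$ is bounded, Theorems \ref{thm:curves} and \ref{thm:collapse} apply almost surely. If only $\mathbb E|X|^2<\infty$ and $\mathbb EX^2\ne0$, then $d=o(\sqrt n)$ almost surely. For fixed $\ell$, the Proposition then shows that the last $\ell$ roots, centered at their mean and multiplied by $\sqrt n$, converge to the roots of $He_\ell$ multiplied by $\sqrt{\mathbb EX^2}$. For real $X$ this recovers the limit in \cite{HS}.

\subsection{Three exponents}
When a proportion $\eps$ of the roots is left, the diameter of their hull is $O(\eps^{1/2})$, the area of the hull is $O(\eps^{4/3})$, and the area of the limiting root set is $O(\eps^2)$. Each order is attained, by a different limit shape: the semicircle, the three-armed star and the disc. The order $\eps$ in \eqref{eq:ravi} would require the roots to keep width $\sqrt\eps$ in every direction at once. By \eqref{eq:radius}, a width of that size needs a complex variance of order one, and the Proposition then forces the roots close to a line.

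\end{document}
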